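\documentclass[11pt]{article}
\usepackage[hmargin=1.4in,vmargin=1.4in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hq}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\defn}[1]{\textbf{#1}}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Thm}[Prop]{Theorem}
\theoremstyle{definition}
\newtheorem{Defn}[Prop]{Definition}
\newtheorem{Rk}[Prop]{Remark}

\begin{document}
\title{Derivatives of determinants and sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that directional derivatives do not preserve SOS-hyperbolicity: the
determinant of a $4\times4$ quaternionic Hermitian matrix is SOS-hyperbolic,
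but none of its derivatives in positive definite directions is even weakly so.
More generally, we find exactly how often a determinant may be differentiated
before its Wronskians can fail to be sums of squares. For positive semidefinite
directions, the answer is twice over the real numbers, once over the complex
numbers, and not at all over the quaternions. The same thresholds hold for mixed
characteristic polynomials.
\end{abstract}

\section{Introduction}

A \emph{hyperbolic polynomial} \cite{garding} brings with it a family of
inequalities. If $a$ and $b$ lie in the hyperbolicity cone of $p$, then the
\emph{Wronskian}
\[
W_{a,b}(p)=D_ap\cdot D_bp-p\cdot D_aD_bp
\]
is everywhere nonnegative. Sometimes there is an algebraic reason for this:
Kummer, Plaumann and Vinzant \cite{kpv} showed that the Wronskians are sums of
squares whenever some power of $p$ has a definite determinantal representation.
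They also showed, using the V\'amos matroid, that Wronskians need not be sums of
squares in general. The polynomials for which such certificates do exist were
studied by Saunderson \cite{saunderson}, under the names \emph{SOS-hyperbolic}
and \emph{weakly SOS-hyperbolic}; see also \cite{bls}.

One of the basic ways to make a new hyperbolic polynomial is to differentiate an
old one. This produces Renegar's relaxations of a hyperbolic program
\cite{renegar}. Applied repeatedly to the determinant, it produces the mixed
discriminants \cite{alexandrov} and the mixed characteristic polynomials of
Marcus, Spielman and Srivastava \cite{mss}. The inequalities survive this
process, by Rolle's theorem. Do the certificates survive as well?

As far as we know, this has remained open even for derivatives of the
determinant, and the known cases suggest that they do. For diagonal matrices, one
may differentiate any number of times: the result is a specialisation of a
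matching polynomial, whose Wronskians in nonnegative directions are sums of
squares by an identity of Heilmann and Lieb \cite{hl}. For real symmetric
matrices, Kummer \cite{kummer} treated repeated differentiation in a single
direction, and proved in particular that Newton's inequalities for the
eigenvalues can be written as sums of squares in the matrix entries.

We shall see that the answer is nevertheless no, and that the point of failure
can be located exactly. Consider the determinant on Hermitian matrices over
$\F=\R$, $\C$ or $\Hq$, and put
\[
\kappa(\R)=3,\qquad \kappa(\C)=2,\qquad \kappa(\Hq)=1.
\]
Take all directions to be positive semidefinite. After fewer than $\kappa(\F)$
differentiations, every Wronskian is a sum of squares, whatever the size of the
matrices. After $\kappa(\F)$ differentiations this can fail, already for
matrices of size $8$, $6$ and $4$ respectively. This is Theorem~\ref{main}. Its
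quaternionic case gives an SOS-hyperbolic quartic whose first derivative is not
weakly SOS-hyperbolic. Its real case shows that Kummer's result on Newton's
inequalities does not extend to Alexandrov's inequalities for mixed
discriminants.

In Section 2, we recall the definitions and split a Wronskian into an evident sum
of squares and a remainder, which we call the \emph{defect}. In Section 3, we
write the defect as an explicit sum of squares below the threshold. In Section 4,
we reduce the search for a counterexample to the study of one quartic form for
each of $\Hq$, $\C$ and $\R$, and show that these three forms are not sums of
squares. The first is the quaternionic Cauchy--Schwarz form, for which this is
known from work of Ge and Tang \cite{getang}; we include a short proof. All the
calculations can be done by hand. The facts that we need about quaternionic
determinants are collected in an Appendix.

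\section{Wronskians and defects}

\subsection{Hyperbolic polynomials}

We write $D_a$ for differentiation in the direction $a$. By a \emph{sum of
squares} we always mean a finite sum of squares of real polynomials. Two
standard facts will be used freely: sums of squares are preserved by polynomial
substitutions, and those of bounded degree in a given set of variables form a
closed convex cone.

\begin{Defn}
A homogeneous polynomial $p$ on a real vector space is \defn{hyperbolic} with
respect to $e$ if $p(e)>0$ and, for every $x$, the polynomial $t\mapsto p(x-te)$
has only real roots. Its \defn{hyperbolicity cone} $\Lambda$ is the set of $x$
for which these roots are all nonnegative.
\end{Defn}

By \cite{garding}, the cone $\Lambda$ is convex, and $p$ is hyperbolic with
respect to each of its interior points. If $a$ is such a point, then $D_ap$ is
again hyperbolic, and its cone contains $\Lambda$.

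\begin{Defn}
Let $p$ be hyperbolic with respect to $e$.
\begin{itemize}
\item We call $p$ \defn{weakly SOS-hyperbolic} if $W_{a,b}(p)$ is a sum of
squares for all $a,b\in\Lambda$.
\item We call $p$ \defn{SOS-hyperbolic with respect to $e$} if, for every
$a\in\Lambda$, the matrix $B(x)$ defined by
\[
\sum_{i,j\geqslant0}B_{ij}(x)\,t^is^j=
\frac{p(x+te)\,D_ap(x+se)-p(x+se)\,D_ap(x+te)}{t-s}
\]
has the form $M(x)^TM(x)$ for some polynomial matrix $M$.
\end{itemize}
\end{Defn}

Since $B_{00}=W_{e,a}(p)$, a polynomial for which $W_{e,e}(p)$ is not a sum of
squares has neither property. In the other direction, we have the following known
result.

\begin{Prop}\label{known}
Let $p$ be hyperbolic with respect to $e$, and suppose that some positive power
of $p$ equals $\det L(x)$, where $L$ is a linear map to real symmetric matrices
with $L(e)$ positive definite. Then $p$ is weakly SOS-hyperbolic, and is
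SOS-hyperbolic with respect to $e$.
\end{Prop}
\begin{proof}
See \cite{kpv} for the first assertion, and \cite{npt,saunderson} for the second.
\end{proof}

\subsection{The defect}

Let $\Herm_n(\F)$ be the real vector space of $n\times n$ Hermitian matrices over
$\F$. The determinant is hyperbolic on this space, and its cone consists of the
positive semidefinite matrices. [For $\F=\Hq$ we mean the Moore determinant: see
the Appendix.] Given a matrix $M$ and vectors $u,v\in\F^n$, we abbreviate $u^*Mv$
to $M_{uv}$. If $Y$ is invertible with inverse $G$, and $s,t$ are real, then
\begin{equation}\label{update}
\det(Y+s\,uu^*+t\,vv^*)=\det Y\cdot
\big((1+sG_{uu})(1+tG_{vv})-st\abs{G_{uv}}^2\big).
\end{equation}

The \emph{gradient} of a function $f$ on $\Herm_n(\F)$ is the Hermitian matrix
$\nabla f$ satisfying $D_Hf=\re\tr(\nabla f\cdot H)$ for all $H$. Thus
$D_{uu^*}f=(\nabla f)_{uu}$, and \eqref{update} gives
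$\nabla\det(Y)=\det Y\cdot G$.

\begin{Defn}
Let $f$ be a polynomial on $\Herm_n(\F)$, and write $N=\nabla f(Y)$. The
\defn{defect} of $f$ is the polynomial
\[
Q_f(Y;u,v)=N_{uu}N_{vv}-\abs{N_{uv}}^2-f(Y)\cdot D_{uu^*}D_{vv^*}f(Y).
\]
\end{Defn}

\begin{Prop}\label{enough}
Suppose that, for all fixed $u$ and $v$, the polynomial $Q_f(Y;u,v)$ is a sum of
squares in $Y$. Then $W_{A,B}(f)$ is a sum of squares for all positive
semidefinite $A$ and $B$. In particular, this is so for $f=\det$.
\end{Prop}
\begin{proof}
The Wronskian is bilinear in $A$ and $B$, so we may take $A=uu^*$ and $B=vv^*$.
Then $W_{A,B}(f)=\abs{N_{uv}}^2+Q_f$, and the first term is the sum of the
squares of the real components of $N_{uv}$. For the last assertion,
\eqref{update} shows that $Q_{\det}=0$.
\end{proof}

Derivatives of the determinant are most easily written in terms of the inverse
matrix. The defect behaves well under this change of variable.

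\begin{Prop}\label{invert}
Let $\F$ be $\R$ or $\C$, and let $p$ and $\phi$ be polynomials on $\Herm_n(\F)$
such that $p(Y)=\det Y\cdot\phi(Y^{-1})$ for invertible $Y$. Then, with
$G=Y^{-1}$,
\[
Q_p(Y;u,v)=(\det Y)^2\,Q_\phi(G;Gu,Gv).
\]
\end{Prop}
\begin{proof}
We may assume that $\phi\neq0$, and then by continuity that $\phi(G)\neq0$.
Wherever a polynomial $f$ is nonzero, we have
\[
Q_f/f^2=-D_{uu^*}D_{vv^*}\log\abs f-\abs{(\nabla\log\abs f)_{uv}}^2 .
\]
Put $\psi=\log\abs\phi$, $M=\nabla\psi(G)$, $x=Gu$ and $y=Gv$. Then
$\nabla\log\abs p=G-GMG$, so that
\[
(\nabla\log\abs p)_{uv}=G_{uv}-M_{xy}
\qquad\text{and}\qquad
D_{uu^*}\log\abs p=G_{uu}-M_{xx}.
\]
As $Y$ moves in the direction $vv^*$, the matrix $G$ has derivative $-yy^*$ and
the vector $x$ has derivative $-yG_{vu}$. Hence
\begin{align*}
-D_{vv^*}D_{uu^*}\log\abs p
&=\abs{G_{uv}}^2-2\re(M_{xy}G_{vu})-D_{xx^*}D_{yy^*}\psi(G)\\
&=\abs{G_{uv}-M_{xy}}^2-\abs{M_{xy}}^2-D_{xx^*}D_{yy^*}\psi(G).
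\end{align*}
It follows that $Q_p(Y;u,v)/p(Y)^2=Q_\phi(G;x,y)/\phi(G)^2$, as required.
\end{proof}

\section{Constructing certificates below the threshold}

In this section $\F$ is $\R$ or $\C$. Our squares will be built from the
expressions
\[
[\,a_1,\dots,a_r\mid b_1,\dots,b_r\,]
=\det Y\cdot\det\big(a_i^*Y^{-1}b_j\big)_{i,j=1}^r .
\]
Each of these is a polynomial in $Y$. Indeed, up to sign it is the determinant of
the matrix obtained by bordering $Y$ with the rows $a_i^*$, the columns $b_j$ and
a block of zeros.

\subsection{One derivative}

\begin{Prop}\label{one}
Let $\F$ be $\R$ or $\C$, let $X=\sum_ix_ix_i^*$, and let $p=D_X\det$. Then
\[
Q_p(Y;u,v)=\sum_{i<j}\big\lvert[\,x_i,x_j\mid u,v\,]\big\rvert^2 .
\]
\end{Prop}
\begin{proof}
We apply Proposition~\ref{invert} with $\phi(G)=\tr(GX)$. This function is linear
with gradient $X$, and so by Lagrange's identity
\[
Q_\phi(G;w,z)=X_{ww}X_{zz}-\abs{X_{wz}}^2
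=\sum_{i<j}\big\lvert(x_i^*w)(x_j^*z)-(x_i^*z)(x_j^*w)\big\rvert^2 .
\]
Now put $w=Gu$ and $z=Gv$, and multiply by $(\det Y)^2$.
\end{proof}

\subsection{Two derivatives}

Over the real numbers we can go one step further.

\begin{Prop}\label{two}
Let $\F=\R$, let $X=\sum_ix_ix_i^T$ and $X'=\sum_ay_ay_a^T$, and let
$p=D_XD_{X'}\det$. Then $Q_p(Y;u,v)=\Sigma_1+\Sigma_2+\Sigma_3$, where
\begin{align*}
\Sigma_1&=\sum_{i<j}\Big(\sum_a[\,x_i,x_j,y_a\mid u,v,y_a\,]\Big)^2,\\
\Sigma_2&=\sum_{a<b}\Big(\sum_i[\,y_a,y_b,x_i\mid u,v,x_i\,]\Big)^2,\\
\Sigma_3&=\sum_{i<j}\sum_{a<b}
\Big([\,x_i,x_j,u\mid y_a,y_b,v\,]-[\,x_i,x_j,v\mid y_a,y_b,u\,]\Big)^2 .
\end{align*}
\end{Prop}
\begin{proof}
Both sides are polynomials in $Y$, so it suffices to treat positive definite $Y$.
If we replace $Y$ by $gYg^T$ and multiply all the vectors by $g$, both sides are
multiplied by $(\det g)^4$. We may therefore take $Y=I$.

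Put $\alpha=uv^T-vu^T$, and define a symmetric bilinear form on all $n\times n$
matrices by
\[
\beta(U,V)=-\tfrac12\tr(\alpha U\alpha V)
=\tfrac12\big(U_{uu}V_{vv}+U_{vv}V_{uu}-U_{uv}V_{uv}-U_{vu}V_{vu}\big).
\]
Symmetric matrices are orthogonal to antisymmetric ones under $\beta$. Let
$\tau=\tr X$ and $\tau'=\tr X'$, and write $XX'=S+K$ with $S$ symmetric and $K$
antisymmetric. We shall express each of the four terms in the identity by means
of $\beta$.

\emph{The defect.} Proposition~\ref{invert} applies with
$\phi(G)=\tr(GX)\tr(GX')-\tr(GXGX')$. At $G=I$ we have
\[
\phi=\tau\tau'-\tr S,\qquad
\nabla\phi=\tau'X+\tau X'-2S,\qquad
D_{uu^T}D_{vv^T}\phi=2\beta(X,X').
\]
So $Q_p=\beta(\nabla\phi,\nabla\phi)-2\phi\,\beta(X,X')$, which expands to
\begin{equation}\label{e0}
\begin{split}
Q_p={}&\tau'^2\beta(X,X)+\tau^2\beta(X',X')-4\tau'\beta(X,S)-4\tau\beta(X',S)\\
&+4\beta(S,S)+2\tr S\cdot\beta(X,X').
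\end{split}
\end{equation}

\emph{The first two sums.} For any antisymmetric matrix $R$ we have
\begin{equation}\label{anti}
\sum_{i<j}(x_i^TRx_j)^2=-\tfrac12\tr(RXRX).
\end{equation}
Expanding a $3\times3$ determinant gives
\[
[\,x_i,x_j,y\mid u,v,y\,]
=x_i^T\big(\abs y^2\alpha-yy^T\alpha-\alpha yy^T\big)x_j .
\]
Thus $\Sigma_1$ is given by \eqref{anti} with
$R=\tau'\alpha-X'\alpha-\alpha X'$. Since
$\beta(XX',XX')=\beta(X'X,X'X)=\beta(S,S)+\beta(K,K)$, we obtain
\begin{equation}\label{e1}
\Sigma_1=\tau'^2\beta(X,X)-4\tau'\beta(X,S)+2\beta(S,S)+2\beta(K,K)
+2\beta(X,X'XX'),
\end{equation}
and by symmetry
\begin{equation}\label{e2}
\Sigma_2=\tau^2\beta(X',X')-4\tau\beta(X',S)+2\beta(S,S)+2\beta(K,K)
+2\beta(X',XX'X).
\end{equation}

\emph{The third sum.} Put $\xi=x_ix_j^T-x_jx_i^T$ and $\eta=y_ay_b^T-y_by_a^T$.
Expansion along the last column gives
\[
[\,x_i,x_j,u\mid y_a,y_b,v\,]
=(u^Tv)\,[\,x_i,x_j\mid y_a,y_b\,]+v^T\xi\eta\,u .
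\]
So the difference which is squared in $\Sigma_3$ equals
$\tr(\xi\eta\alpha)=x_j^T(\eta\alpha-\alpha\eta)x_i$. Summing over $i<j$ by
\eqref{anti}, we find that
\[
\Sigma_3=\sum_{a<b}\Big(\tr\big(\eta\,(\alpha X\alpha)\,\eta\,X\big)
-\tr\big(\eta\,(\alpha X)\,\eta\,(\alpha X)\big)\Big).
\]
For any matrix $U$ we have $\sum_{a<b}\eta\,U\eta=X'U^TX'-\tr(UX')X'$. Applying
this with $U=\alpha X\alpha$ and $U=\alpha X$ yields
\begin{equation}\label{e3}
\Sigma_3=2\tr S\cdot\beta(X,X')-2\beta(X,X'XX')-2\beta(X',XX'X)
+\big(\tr(\alpha XX')\big)^2 .
\end{equation}

Comparing \eqref{e1}, \eqref{e2} and \eqref{e3} with \eqref{e0}, we are left with
\[
\Sigma_1+\Sigma_2+\Sigma_3-Q_p=4\beta(K,K)+\big(\tr(\alpha XX')\big)^2 .
\]
This vanishes, because $\beta(K,K)=-K_{uv}^2$ and $\tr(\alpha XX')=-2K_{uv}$.
\end{proof}

Propositions \ref{enough}, \ref{one} and \ref{two} together give:

\begin{Cor}\label{positive}
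Let $\F$ be $\R$, $\C$ or $\Hq$, and let $k<\kappa(\F)$. For every $n$ and all
positive semidefinite $X_1,\dots,X_k,A,B\in\Herm_n(\F)$, the polynomial
$W_{A,B}(D_{X_1}\cdots D_{X_k}\det)$ is a sum of squares.
\end{Cor}

\section{Obstructing certificates at the threshold}

\subsection{Reducing to a quartic}

So far we have fixed $u$ and $v$ in the defect and allowed the matrix to vary.
For the counterexamples we shall do the opposite. This is possible because $u$
and $v$ can be turned into entries of a slightly larger matrix.

\begin{Prop}\label{border}
Let $X_1,\dots,X_k\in\Herm_m(\F)$, and put $f=D_{X_1}\cdots D_{X_k}\det$. On
$\Herm_{m+2}(\F)$, put
\[
p=D_{0\oplus X_1}\cdots D_{0\oplus X_k}\det
\qquad\text{and}\qquad E=I_2\oplus0 .
\]
If $W_{E,E}(p)$ is a sum of squares, then for every $A\in\Herm_m(\F)$ with
$f(A)\neq0$, the quartic form $(u,v)\mapsto Q_f(A;u,v)$ is a sum of squares.
\end{Prop}
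\begin{proof}
Write a typical element of $\Herm_{m+2}(\F)$ as
\[
Y=\begin{pmatrix}T&C^*\\C&A\end{pmatrix},
\]
where $C$ has columns $u$ and $v$. We claim that, with $N=\nabla f(A)$,
\[
p(Y)=f(A)\det T-T_{22}N_{uu}-T_{11}N_{vv}
+2\re\big(\overline{T_{12}}\,N_{uv}\big)+D_{uu^*}D_{vv^*}f(A).
\]
When $k=0$ and $A$ is invertible, this follows by expanding
$\det Y=\det A\cdot\det(T-C^*A^{-1}C)$ and using \eqref{update}. It then holds for
all $A$ by continuity, and for all $k$ by differentiating with respect to $A$. We
may rewrite it as
\[
f(A)\,p(Y)=\det\big(f(A)\,T-C^*NC\big)-Q_f(A;u,v).
\]
Now fix $A$ with $f(A)\neq0$, and substitute $T=C^*NC/f(A)$, which is polynomial
in $u$ and $v$. For the resulting matrix $Y$ we have
\[
p(Y+tE)=f(A)\,t^2-Q_f(A;u,v)/f(A),
\]
and hence $W_{E,E}(p)(Y)=2\,Q_f(A;u,v)$.
\end{proof}

We use the same directions in all three cases. Split $\F^{2k}$ into $k$
coordinate planes, let $P_1,\dots,P_k$ be the projections onto them, and put
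\[
f_k=D_{P_1}\cdots D_{P_k}\det .
\]
Thus $f_k$ is the sum of the $2^k$ principal $k\times k$ minors which take one
coordinate from each plane. Our task is to find, for $k=\kappa(\F)$, a matrix $A$
at which $f_k$ is nonzero and its defect is not a sum of squares.

Each of the three arguments begins with the usual observation: if a quartic form
is a sum of squares $\sum q_r^2$, then the $q_r$ are quadratic forms, and they
vanish at all its real zeros.

\subsection{The quaternionic case}

Here $f_1=\tr$, and so at $A=I$ the defect is the Cauchy--Schwarz form. As
mentioned in the Introduction, the following fact is known \cite{getang}.

\begin{Prop}\label{caseH}
The form $Q=\abs u^2\abs v^2-\abs{u^*v}^2$ on $\Hq^2\times\Hq^2$ is not a sum of
squares.
\end{Prop}
\begin{proof}
Write $u=(a,b)$ and $v=(c,d)$, and suppose that $Q=\norm F^2$, where $F$ is a
quadratic map to a Euclidean space. The form $Q$ vanishes on each of the four
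subspaces $a=b=0$, \ $c=d=0$, \ $a=c=0$ and $b=d=0$. Therefore
\[
F=q(a,d)+q'(b,c)
\]
for some real-bilinear maps $q$ and $q'$. Next, $Q$ vanishes when $b=a$ and
$d=c$, which gives $q'=-q$. It also vanishes when $c=a$ and $d=b$, which shows
that $q$ is symmetric. Putting $b=c=0$, we see that
$\norm{q(a,d)}=\abs a\abs d$.

Now let $e$ and $e'$ be orthogonal unit quaternions. Then $q(e,e)$ and $q(e',e')$
are unit vectors whose difference $q(e+e',e-e')$ has length $2$, so they are
opposite. Taking the quaternions $1$, $i$ and $j$, we obtain three pairwise
opposite unit vectors, which is absurd.
\end{proof}

\subsection{The complex case}

From now on we write $z_{pq}=u_pv_q-u_qv_p$ for the Pl\"ucker coordinates of the
pair $(u,v)$.

\begin{Prop}\label{caseC}
Let $A=\left(\begin{smallmatrix}0&I_2\\I_2&0\end{smallmatrix}\right)
\in\Herm_4(\C)$. Then $f_2(A)\neq0$, and $Q=Q_{f_2}(A;u,v)$ is not a sum of
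squares.
\end{Prop}
\begin{proof}
We have $f_2(Y)=\sum(Y_{pp}Y_{qq}-\abs{Y_{pq}}^2)$, where $p\in\{1,2\}$ and
$q\in\{3,4\}$. Hence
\[
f_2(A)=-2,\qquad \nabla f_2(A)=-A,\qquad
D_{uu^*}D_{vv^*}f_2=\abs{z_{13}}^2+\abs{z_{14}}^2+\abs{z_{23}}^2+\abs{z_{24}}^2 .
\]
By the Cauchy--Binet formula,
\[
A_{uu}A_{vv}-\abs{A_{uv}}^2
=2\re(\bar z_{12}z_{34})-2\re(\bar z_{14}z_{23})-\abs{z_{13}}^2-\abs{z_{24}}^2 ,
\]
and so
\begin{equation}\label{qc}
Q=2\re(\bar z_{12}z_{34})-2\re(\bar z_{14}z_{23})
+\abs{z_{13}}^2+\abs{z_{24}}^2+2\abs{z_{14}}^2+2\abs{z_{23}}^2 .
\end{equation}

Suppose that $Q=\sum q_r^2$. Each $q_r$ vanishes whenever $u$ and $v$ are linearly
dependent over $\C$. The cases $u=0$, $v=0$ and $v=u$ show that $q_r$ is
real-bilinear and alternating. The case $v=iu$ then gives, on polarising,
$q_r(iu,v)=q_r(u,iv)$. It follows that $q_r(u,v)-iq_r(iu,v)$ is complex-bilinear
and alternating. In other words, $q_r=\re\lambda_r$ for some complex linear
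combination $\lambda_r$ of the $z_{pq}$.

Replacing $u$ by $iu$ leaves $Q$ unchanged, and replaces $\re\lambda_r$ by
$-\operatorname{Im}\lambda_r$. Thus $2Q=\sum\abs{\lambda_r}^2$. The six
polynomials $z_{pq}$ with $p<q$ are holomorphic and linearly independent, so the
thirty-six products $\bar z_{pq}z_{p'q'}$ are linearly independent, and we may
compare coefficients with \eqref{qc}. Since $\abs{z_{12}}^2$ does not occur there,
no $\lambda_r$ involves $z_{12}$. But $\bar z_{12}z_{34}$ does occur: a
contradiction.
\end{proof}

\subsection{The real case}

Over the real numbers we cannot compare coefficients so directly, because the
products of the $z_{pq}$ satisfy the Pl\"ucker relations
\begin{equation}\label{plucker}
z_{pq}z_{rs}-z_{pr}z_{qs}+z_{ps}z_{qr}=0 .
\end{equation}
There is one of these for each set of four indices, and they span all the
quadratic relations among the $z_{pq}$. The same difficulty arises for curvature
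tensors of nonnegative sectional curvature \cite{zoltek,bkm}. As in that subject,
we use zeros to remove the ambiguity: we choose $A$ so that the defect vanishes
on each of our three coordinate planes.

\begin{Prop}\label{caseR}
Let $\ell=-\sqrt2$, and let $A\in\Herm_6(\R)$ be the matrix with $2\times2$ blocks
$A_{ii}=\frac\ell2I_2$ and $A_{ij}=I_2$ for $i\neq j$. Then $f_3(A)\neq0$, and
$Q=Q_{f_3}(A;u,v)$ is not a sum of squares.
\end{Prop}
\begin{proof}
For a symmetric matrix $Y$ with $2\times2$ blocks $Y_{ij}$, put
$\ell_i=\tr Y_{ii}$. Adding up the eight minors which define $f_3$, we get
\[
f_3(Y)=\ell_1\ell_2\ell_3-\ell_1\norm{Y_{23}}^2-\ell_2\norm{Y_{31}}^2
-\ell_3\norm{Y_{12}}^2+2\tr(Y_{12}Y_{23}Y_{31}),
\]
where $\norm{\cdot}$ is the Frobenius norm. Put $\nu=1-\ell$. Since $\ell^2=2$, we
have $f_3(A)=\ell^3-6\ell+4=4\nu\neq0$, and $N=\nabla f_3(A)$ has blocks
\[
N_{ii}=(\ell^2-2)I_2=0,\qquad N_{ij}=\nu I_2\quad(i\neq j).
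\]

Let $Z=uv^T-vu^T$ be the matrix of Pl\"ucker coordinates, with $2\times2$ blocks
$Z_{ij}$. For a symmetric $3\times3$ matrix $B$ and $x,y\in\R^3$, we have
$D_{xx^T}D_{yy^T}\det(B)=(x\times y)^TB\,(x\times y)$. Applying this to each of
the eight minors, we find that $D_{uu^T}D_{vv^T}f_3(A)$ equals
\[
H(Z)=\ell\big(\norm{Z_{12}}^2+\norm{Z_{23}}^2+\norm{Z_{31}}^2\big)
+2\tr\big(Z_{12}Z_{23}+Z_{23}Z_{31}+Z_{31}Z_{12}\big).
\]
Also, $N_{uu}N_{vv}-N_{uv}^2=-\frac12\tr(ZNZN)$. Thus
\begin{equation}\label{qr}
Q=-\frac{\nu^2}2\sum_{j\neq k,\ l\neq i}\tr(Z_{ij}Z_{kl})-4\nu H(Z),
\end{equation}
where $i,j,k,l$ range over $\{1,2,3\}$.

We now eliminate the diagonal blocks from \eqref{qr}. Label the coordinates of
the $i$th plane by $(i,1)$ and $(i,2)$. In \eqref{plucker}, take the four indices
to be $(i,a)$, $(i,b)$, $(k,b)$ and $(l,a)$, and sum over $a,b\in\{1,2\}$. This
gives
\begin{equation}\label{swap}
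\tr(Z_{ii}Z_{kl})=\tr(Z_{ik}Z_{il})-\tr Z_{ik}\cdot\tr Z_{il}.
\end{equation}
Every term of \eqref{qr} which contains a diagonal block is a multiple of some
$\tr(Z_{ii}Z_{kl})$ with $k,l\neq i$, and we replace it according to
\eqref{swap}. The result is a quadratic form $\widetilde Q$ on the space of all
antisymmetric $6\times6$ matrices. It involves only the off-diagonal blocks, and
it satisfies $\widetilde Q(uv^T-vu^T)=Q$.

Suppose that $Q=\sum q_r^2$. We claim that $\widetilde Q$ is then nonnegative.
Since $q_r$ vanishes when $u=0$, when $v=0$ and when $u=v$, it is a linear form
$\lambda_r(Z)$. If $u$ and $v$ span the $i$th coordinate plane, then $Z_{ii}$ is
the only nonzero block of $Z$, and so $Q=0$. As $Z_{ii}$ has only one independent
entry, no $\lambda_r$ involves a diagonal block. Consequently
$\widetilde Q-\sum\lambda_r^2$ is a linear combination of the relations
\eqref{plucker} in which no diagonal block occurs. But any four of our six indices
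include both indices of some plane, so each relation has a monomial involving a
diagonal block; and different relations have no monomials in common. The linear
combination is therefore zero, which proves the claim.

It remains to find a negative value of $\widetilde Q$. Take
$Z_{ij}=\epsilon_{ij}I_2$, where $\epsilon$ is antisymmetric and
$\epsilon_{12}=\epsilon_{23}=\epsilon_{31}=1$. The right-hand side of
\eqref{swap} becomes $-2\epsilon_{ik}\epsilon_{il}$. After replacement, the
thirty-six terms of the sum in \eqref{qr} contribute as follows:
\begin{itemize}
\item The six terms with two diagonal blocks contribute $-2$ each.
\item The twelve terms with exactly one diagonal block contribute $2$ each.
\item The eighteen other terms fall into six groups, one for each ordered pair
$i\neq j$. If $m$ is the third index, then $(k,l)$ is $(i,j)$, $(i,m)$ or $(m,j)$,
and the group contributes
$2\epsilon_{ij}(\epsilon_{ij}+\epsilon_{im}+\epsilon_{mj})=-2$.
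\end{itemize}
The total is $-12+24-12=0$. Since $H(Z)=6\ell+12$, we conclude that
\[
\widetilde Q(Z)=-24(1-\ell)(2+\ell)=24\ell<0 ,
\]
contrary to the claim.
\end{proof}

\subsection{Positive definite directions}

The directions used above lie on the boundary of the positive semidefinite cone.
We now move them into its interior, and at the same time allow more derivatives
and larger matrices.

\begin{Prop}\label{negative}
Let $\F$ be $\R$, $\C$ or $\Hq$, let $k\geqslant\kappa(\F)$, and let
$n\geqslant k+\kappa(\F)+2$. Then there are positive definite
$X_1,\dots,X_k,E\in\Herm_n(\F)$ such that $W_{E,E}(D_{X_1}\cdots D_{X_k}\det)$ is
not a sum of squares.
\end{Prop}
\begin{proof}
Write $\kappa=\kappa(\F)$. For $k=\kappa$ and $n=2\kappa+2$,
Proposition~\ref{border} and Propositions \ref{caseH}--\ref{caseR} provide
positive \emph{semidefinite} directions with the stated property.

In general there are $n-2\kappa-2\geqslant k-\kappa$ further coordinates. Extend
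the directions just found by zero, and let $X_{\kappa+1},\dots,X_k$ be the
projections onto distinct new coordinates. On matrices of the form $Y\oplus I$,
the new Wronskian restricts to the old one, so it is not a sum of squares.

Finally, the Wronskian depends continuously on the directions, and the cone of
sums of squares is closed. So we may add a sufficiently small positive multiple
of $I$ to each direction.
\end{proof}

By Proposition~\ref{known}, no power of any of these derivatives has a definite
determinantal representation. The quaternionic case settles the question with
which we began.

\begin{Cor}\label{moore}
Let $n\geqslant4$. The determinant on $\Herm_n(\Hq)$ is weakly SOS-hyperbolic, and
is SOS-hyperbolic with respect to every positive definite matrix. However, for
every positive definite $X$, the derivative $D_X\det$ is not weakly
SOS-hyperbolic, and there is a positive definite $E$ with respect to which it is
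not SOS-hyperbolic.
\end{Cor}
\begin{proof}
The first assertion follows from Proposition~\ref{known} and property (M4) of the
Appendix. Proposition~\ref{negative}, with $k=1$, gives the second assertion for
one choice of $X$. The maps $Y\mapsto g^*Yg$, for invertible $g$, act transitively
on the positive definite matrices and multiply the determinant by positive
constants. So it holds for every $X$.
\end{proof}

The bound on $n$ is sharp: for $n\leqslant3$, the Wronskians of $D_X\det$ are
nonnegative polynomials of degree at most two, and hence sums of squares.

For the next consequence, let $\mathcal D$ be the mixed discriminant, that is, the
symmetric multilinear form with $\mathcal D(Y,\dots,Y)=\det Y$.

\begin{Cor}
There are positive definite real $8\times8$ matrices $E,X_1,X_2,X_3$ such that,
writing $\mathbf X$ for the list $X_1,X_2,X_3$, the form
\[
\mathcal D(E,Y,Y,Y,Y,\mathbf X)^2
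-\mathcal D(E,E,Y,Y,Y,\mathbf X)\,\mathcal D(Y,Y,Y,Y,Y,\mathbf X)
\]
is nonnegative on all symmetric matrices $Y$, but is not a sum of squares.
\end{Cor}
\begin{proof}
Take the matrices of Proposition~\ref{negative}, and put
$p=D_{X_1}D_{X_2}D_{X_3}\det$. The displayed form is a positive multiple of
$\frac45(D_Ep)^2-p\,D_E^2p$. This is nonnegative by Newton's inequality for the
real-rooted quintic $t\mapsto p(Y+tE)$. Adding $\frac15(D_Ep)^2$ to it gives
$W_{E,E}(p)$, so it cannot be a sum of squares.
\end{proof}

For positive semidefinite $Y$, the nonnegativity of this form is an instance of
Alexandrov's inequality \cite{alexandrov}. When $E=X_1=X_2=X_3=I$, it is one of
Newton's inequalities, and the form is a sum of squares by \cite{kummer}.

\begin{Rk}
Two neighbouring questions are not decided by our results. The hyperbolicity cone
of a derivative of the determinant is in general larger than the positive
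semidefinite cone, and Corollary~\ref{positive} says nothing about the additional
directions. Also, we make no claim that $E$ can be taken equal to $X$ in
Corollary~\ref{moore}.
\end{Rk}

Our last statement puts the two halves together. It also covers the polynomials
$\prod_i(1-D_{X_i})\det$, whose values at $Y=tI$ are the mixed characteristic
polynomials of \cite{mss}.

\begin{Thm}\label{main}
Let $\F$ be $\R$, $\C$ or $\Hq$, and let $k\geqslant0$. The following are
equivalent:
\begin{enumerate}[\rm(a)]
\item $k<\kappa(\F)$, where $\kappa(\R)=3$, $\kappa(\C)=2$ and $\kappa(\Hq)=1$;
\item for every $n$ and all positive semidefinite
$X_1,\dots,X_k,A,B\in\Herm_n(\F)$, the polynomial
$W_{A,B}(D_{X_1}\cdots D_{X_k}\det)$ is a sum of squares;
\item for every $n$ and all positive definite $X_1,\dots,X_k,E\in\Herm_n(\F)$, the
polynomial $W_{E,E}(D_{X_1}\cdots D_{X_k}\det)$ is a sum of squares;
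\item for every $n$ and all positive semidefinite
$X_1,\dots,X_k,A,B\in\Herm_n(\F)$, the polynomial
$W_{A,B}\big((1-D_{X_1})\cdots(1-D_{X_k})\det\big)$ is a sum of squares.
\end{enumerate}
\end{Thm}
\begin{proof}
That (a) implies (b) is Corollary~\ref{positive}. Clearly (b) implies (c), and (c)
implies (a) by Proposition~\ref{negative}.

To see that (b) implies (d), let $e_1,\dots,e_k$ be the standard basis of $\F^k$,
and put $\widetilde X_i=X_i\oplus e_ie_i^*$. Differentiating
$\det\big(Y\oplus\operatorname{diag}(s_1,\dots,s_k)\big)=s_1\cdots s_k\det Y$ and
then setting each $s_i=-1$, we obtain
\[
\big(D_{\widetilde X_1}\cdots D_{\widetilde X_k}\det\big)\big(Y\oplus(-I_k)\big)
=\big((1-D_{X_1})\cdots(1-D_{X_k})\det\big)(Y).
\]
So each Wronskian in (d) is a restriction of one in (b), taken in the directions
$A\oplus0$ and $B\oplus0$.

Conversely, given (d), replace each $X_i$ by $tX_i$, divide the Wronskian by
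$t^{2k}$, and let $t\to\infty$. The limit is the Wronskian in (b), which is
therefore a sum of squares.
\end{proof}

\section*{Appendix: Quaternionic determinants}

Every $Y\in\Herm_n(\Hq)$ is unitarily similar to a real diagonal matrix. The
product of the diagonal entries is the \defn{Moore determinant} $\det Y$. We use
the following standard properties, for which see \cite{aslaksen,alesker}.
\begin{enumerate}[(M1)]
\item It is a real polynomial of degree $n$ on $\Herm_n(\Hq)$. For $n=2$ it equals
$Y_{11}Y_{22}-\abs{Y_{12}}^2$.
\item For every $n\times n$ matrix $g$ we have $\det(g^*Yg)=\det(g^*g)\det Y$.
\item If $A$ is invertible, then
\[
\det\begin{pmatrix}T&C^*\\C&A\end{pmatrix}=\det A\cdot\det(T-C^*A^{-1}C),
\]
and likewise with the roles of $T$ and $A$ exchanged.
\item The fourth power of $\det Y$ is the ordinary determinant of the real
symmetric matrix by which $Y$ acts on $\Hq^n\cong\R^{4n}$. This real matrix depends
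linearly on $Y$, and is positive definite when $Y$ is.
\end{enumerate}
Formula \eqref{update} follows from (M1) and (M3). For $st\neq0$, take $A=Y$,
$C=(u\ \ v)$ and $T=-\operatorname{diag}(s^{-1},t^{-1})$, and compare the two
expressions that (M3) gives for the determinant of the block matrix. The case
$st=0$ follows by continuity.

\end{document}
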